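\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\RDC}{\mathbf{RDC}}
\newcommand{\LPO}{\mathbf{LPO}}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\ACA}{\mathbf{ACA}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rel}{\Vdash}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\ax}[1]{\smallskip\noindent{\em #1.}}

\begin{document}

\title{A simple proof that the limited principle of omniscience does not strengthen constructive set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
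\maketitle

\begin{abstract}
Rathjen proved that constructive Zermelo-Fraenkel set theory, $\CZF$, keeps its proof-theoretic strength and its $\Pi^0_2$ theorems when the limited principle of omniscience and relativized dependent choice are added. We give a simpler proof. It rests on one lemma, provable by bar induction: there is a partial oracle which tells, of every set decidable relative to that same oracle, whether it is empty. The lemma is applied twice, once to obtain the realizers and once to obtain the sets. No type structure, no schemata for higher-type recursion and no $\omega$-models are needed, and all set-theoretic axioms are verified directly.
\\[1ex]
Keywords: Constructive set theory, omniscience, realizability, partial oracle, bar induction\\
MSC: 03F50; 03F25; 03F35; 03E70
\end{abstract}

\section{Introduction}

The theory $\CZF$ is Aczel's version \cite{aczel78} of the constructive set theory of Myhill \cite{myhill}. Its logic is intuitionistic, and its axioms are Extensionality, Pairing, Union, Infinity, Bounded Separation, Set Induction, Strong Collection and Subset Collection. It is sensitive to classical logic, since excluded middle for bounded formulae already yields Power Set. Rathjen \cite{lpo} showed that Bishop's limited principle of omniscience adds no strength, even together with dependent choice.

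\begin{definition}
The {\em limited principle of omniscience}, $\LPO$, says that every function $f:\omega\to\{0,1\}$ either is constantly $0$ or takes the value $1$.

{\em Relativized dependent choice}, $\RDC$, is the following scheme, for arbitrary formulae $\varphi,\psi$. If $\forall x\,[\varphi(x)\to\exists y\,(\varphi(y)\wedge\psi(x,y))]$ and $\varphi(a)$, then there is a function $f$ with domain $\omega$ such that $f(0)=a$ and
$$\forall n\in\omega\,[\varphi(f(n))\wedge\psi(f(n),f(n+1))].$$
\end{definition}

\begin{theorem}[Rathjen]\label{main}
$\CZF+\RDC+\LPO$ and $\CZF$ are of equal proof-theoretic strength, and they have the same $\Pi^0_2$ theorems.
\end{theorem}

The proof in \cite{lpo} is a realizability interpretation in the classical theory $\BI$ of bar induction. It formalizes the schemata for recursion in a type-2 functional, and passes to a coded $\omega$-model to make the computation relation a set. It then builds a universe of types by a simultaneous inductive definition of types, elements and non-elements, shows by $\Delta^1_1$-comprehension that every type is a set, and defines equality types by recursion on trees. For the axioms of $\CZF+\RDC$ it refers to \cite{jucs}. The later applications of the method in \cite{survey,wang} retain the type structure.

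We keep Rathjen's plan, but replace this apparatus by three observations.
\begin{enumerate}
\item Ordinary oracle machines can serve as realizers. A suitable partial oracle is obtained from {\em any} fixed point of a simple operator, by discarding the queries that have more than one answer.
\item A second oracle of the same kind, placed above the first, does the work of the type universe. The sets it decides are closed under arithmetical operations, and a realizer can write decision programs for them without having to run them.
\item A realizer of an equation between trees is a strategy in a game that can only be lost at a finite stage. Recognizing one takes a quantifier over finite plays and no transfinite recursion.
\end{enumerate}

Several ingredients come from earlier work. Sets as well-founded trees, and the witnesses for the set-theoretic axioms, are due to Aczel \cite{aczel78,aczel82}. Trees branching over sets of numbers instead of types appear in Lubarsky \cite{lubarsky}, with full second order arithmetic as background. The realizability clauses and the treatment of $\LPO$ follow \cite{lpo}. Faber and van Oosten \cite{fvo} showed that a type-2 functional can be replaced by a partial oracle, which they construct by recursion on the ordinals. Describing bisimilarity by a game is a standard device. Beyond textbook logic and recursion theory, the only result we use without proof is the classical determination of the strength of $\CZF$ itself, Theorem \ref{known}, which is also presupposed in \cite{lpo}.

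\section{The theory $\BI$}

For second order arithmetic and its subsystem $\ACA_0$ see \cite{SOSA}. Arithmetical formulae may contain set parameters. A {\em class} is a collection of numbers defined by an arbitrary formula.

\begin{definition}
$\BI$ is $\ACA_0$ together with the scheme of {\em bar induction}: if an arithmetical relation $\prec$ has no infinite descending sequence, then induction along $\prec$ holds for all classes.
\end{definition}

Over $\ACA_0$ the hypothesis on $\prec$ is equivalent to induction along $\prec$ for sets, so this is the theory used in \cite{lpo}. It includes induction on $\N$ for all classes.

\begin{theorem}[see \cite{BFPS,GR}]\label{known}
$\BI$ and $\CZF$ are proof-theoretically equivalent, both having the strength of $\mathbf{ID}_1$. A proof of a $\Pi^0_2$ sentence in either theory can be effectively converted into a proof in the other.
\end{theorem}

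We need fixed points of positive operators to exist as sets. Avigad \cite{avigad} proved this in $\mathbf{ATR}_0$. In $\BI$ there is a quick argument, which we include. It is adapted from \cite[Lemmas 2.7 and 3.2]{lpo}, with a Skolem tree in place of $\omega$-models.

\begin{lemma}[$\BI$]\label{class}
If a class $F$ satisfies an arithmetical condition $A(X)$, then so does some set.
\end{lemma}

\prf Let $\forall\vec n\,B(X,\vec f,\vec n)$ be a Skolem form of $A(X)$, with $B$ quantifier-free. Let $T$ be the tree of those finite initial segments of a characteristic function for $X$ and of functions $\vec f$ which falsify no instance of $B$. An infinite path through $T$ yields a set satisfying $A$.

Since $A(F)$ holds, choosing least witnesses gives definable Skolem functions for $F$. Call a node {\em correct} if it agrees with $F$ and these functions. The root is correct, and every correct node has a correct proper extension in $T$. If $T$ had no infinite path, bar induction would show that no node is correct. \qed

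\begin{lemma}[$\BI$]\label{fix}
Let $\Gamma(X)=\{n\mid A(n,X)\}$, where $A$ is arithmetical and positive in $X$. Then $\Gamma(R)=R$ for some set $R$.
\end{lemma}

\prf Call $X$ {\em closed} if $\Gamma(X)\subseteq X$, and let the class $I$ be the intersection of all closed sets. By monotonicity $I$ is closed. If $n\notin\Gamma(I)$, then the class $I\setminus\{n\}$ is closed too. By Lemma \ref{class} some closed set then omits $n$, so $n\notin I$. Thus $\Gamma(I)=I$, and Lemma \ref{class} provides a set with the same property. \qed

\section{Recursion in a partial oracle}

From now on we argue in $\BI$. Fix a primitive recursive pairing bijection $\pr{\cdot,\cdot}$ with inverses $(\cdot)_0$ and $(\cdot)_1$.

An {\em oracle} is a partial function $h$ on $\N$ whose graph is a set. We write $\{e\}^h(n)$ for the output of the $e$-th oracle machine on input $n$, where a query outside the domain of $h$ causes divergence. The enumeration, S-m-n and recursion theorems hold with their usual proofs. Their index functions are primitive recursive and independent of $h$.

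\begin{definition}
An oracle $h$ is {\em omniscient over} a set $X$ if $h(2n)=\chi_X(n)$ for all $n$, and
$$h(2e+1)=\max_n\,\{e\}^h(n)\quad\mbox{whenever $\{e\}^h$ is total with values in $\{0,1\}$.}$$
\end{definition}

\begin{lemma}\label{oracle}
For every set $X$ there is an oracle omniscient over $X$.
\end{lemma}

\prf For a set $R$, an {\em $R$-run} is a halting computation in which each query $q$ receives some answer $v$ with $\pr{q,v}\in R$. Let $\Gamma(R)$ consist of the pairs $\pr{2n,\chi_X(n)}$ together with
\begin{itemize}
\item[] $\pr{2e+1,0}$, if on every input machine $e$ has an $R$-run with output $0$;
\item[] $\pr{2e+1,1}$, if on some input machine $e$ has an $R$-run with output $1$.
\end{itemize}
This is arithmetical and positive in $R$, so Lemma \ref{fix} gives a set $R=\Gamma(R)$. Put $h(q)=v$ if $v$ is the {\em only} number with $\pr{q,v}\in R$. Then $h(2n)=\chi_X(n)$.

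Suppose $\{e\}^h$ is total with values in $\{0,1\}$. The computation of $\{e\}^h(n)$ is an $R$-run. It is the only $R$-run of $e$ on $n$, because each of its queries has just one answer in $R$. Hence $\pr{2e+1,v}$ lies in $\Gamma(R)=R$ exactly when $v=\max_n\{e\}^h(n)$. \qed

\medskip
We apply the lemma twice. Fix an oracle $h$ omniscient over $\emptyset$. Write $e\cdot n$ for $\{e\}^h(n)$, and $\lambda n.t$ for the index of $n\mapsto t$ supplied by the S-m-n theorem. Any assertion about the value $e\cdot n$ includes that it is defined. Next fix an oracle $k$ omniscient over the set $\{\pr{\pr{e,n},m}\mid e\cdot n=m\}$. For the rest of the paper,
\begin{center}
{\em computable} refers to the oracle $h$, and {\em decidable} refers to the oracle $k$.
\end{center}
A {\em code} of a set $A\subseteq\N$ is a number $d$ with $\{d\}^k=\chi_A$.

\begin{lemma}\label{codes}
Suppose one program with oracle $k$ decides $n\in A_p$ for all $n$ and all $p$ in some class. Then, uniformly for $p$ in that class, a code of $A_p$ is computable from $p$, and the statements $\exists n\,(n\in A_p)$ and $\forall n\,(n\in A_p)$ are decidable.
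\end{lemma}

\prf The S-m-n theorem gives a code $d$ of $A_p$ primitive recursively in $p$, without any query. Then $k(2d+1)$ tells whether $A_p$ has an element. For the universal statement use the complement. \qed

\medskip
In particular, a program with oracle $k$ can test whether $e\cdot n$ is defined and, if so, find its value.

\section{Representing sets in $\BI$}

\begin{definition}
A number $\alpha$ is a {\em family} if $(\alpha)_0$ is a code of a set, denoted by $|\alpha|$, and $\alpha[i]:=(\alpha)_1\cdot i$ is defined for all $i\in|\alpha|$. Put $\beta\prec\alpha$ if $\alpha$ is a family and $\beta=\alpha[i]$ for some $i\in|\alpha|$.

A family $\alpha$ is a {\em name} if every $\prec$-descending sequence starting at $\alpha$ is finite and consists of families. The class of names is denoted by $\VV$. Henceforth $\alpha,\beta,\gamma,\xi,\eta$ range over $\VV$.
\end{definition}

By this definition, a family is a name if and only if all its $\prec$-predecessors are names. The relation $\prec$ is arithmetical in $h$ and $k$. Bar induction, applied to $\prec$ on the numbers reachable from a given name, therefore gives {\em induction on names} for all classes.

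If $A$ has code $d$ and $i\mapsto\beta_i$ is a computable map from $A$ to $\VV$, we obtain a name
$$\sup_{i\in A}\beta_i\;:=\;\pr{d,\lambda i.\beta_i}.$$
If $A$ is decidable and $\beta_i$ is computable uniformly in some parameters, then by Lemma \ref{codes} this name is computable from the parameters. All names constructed below are of this kind. For instance, the recursion theorem gives a computable map $n\mapsto\num n$ with $\num n=\sup_{i<n}\num i$, and we put $\num\omega=\sup_{n\in\N}\num n$.

\begin{definition}
A {\em position} is a triple $(e,\alpha,\beta)$ with $e\in\N$. It admits two kinds of {\em challenge}.
\begin{itemize}
\item A challenge $(0,i)$, with $i\in|\alpha|$, is {\em met} if $(e)_0\cdot i=\pr{j,d}$ with $j\in|\beta|$. Play then continues from $(d,\alpha[i],\beta[j])$.
\item A challenge $(1,i)$, with $i\in|\beta|$, is {\em met} if $(e)_1\cdot i=\pr{j,d}$ with $j\in|\alpha|$. Play then continues from $(d,\beta[i],\alpha[j])$.
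\end{itemize}
Write $\Eq(e,\alpha,\beta)$ if no finite sequence of successive challenges, starting from $(e,\alpha,\beta)$, ends in one that is not met.
\end{definition}

\begin{lemma}\label{eq}
$\Eq(e,\alpha,\beta)$ is decidable, uniformly for $e\in\N$ and $\alpha,\beta\in\VV$.
\end{lemma}

\prf Given a finite list of pairs, a program with oracle $k$ can play through it, testing at each step whether the next pair is a challenge and whether it is met. These tests terminate, because the last two entries of every position reached are names. So it is decidable whether the list leads to an unmet challenge. Now quantify over all lists by Lemma \ref{codes}. \qed

\section{Realizability}

We add bounded quantifiers to the language of set theory as primitive symbols, governed by the axioms
\begin{equation}\label{bq}
\forall x\in y\,\varphi\leftrightarrow\forall x\,(x\in y\to\varphi),\qquad
\exists x\in y\,\varphi\leftrightarrow\exists x\,(x\in y\wedge\varphi).
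\end{equation}
We read $\neg\varphi$ as $\varphi\to\bot$, and $y\subseteq z$ as $\forall x\in y\;x\in z$.

\begin{definition}
For sentences with names as parameters we define $e\rel\varphi$ as follows. No number realizes $\bot$, and
$$\begin{array}{lcl}
e\rel\alpha=\beta&\mbox{iff}&\Eq(e,\alpha,\beta)\\[2pt]
\pr{j,d}\rel\alpha\in\beta&\mbox{iff}&j\in|\beta|\mbox{ and }d\rel\alpha=\beta[j]\\[2pt]
\pr{c,d}\rel\varphi\wedge\psi&\mbox{iff}&c\rel\varphi\mbox{ and }d\rel\psi\\[2pt]
\pr{s,d}\rel\varphi\vee\psi&\mbox{iff}&(s=0\mbox{ and }d\rel\varphi)\mbox{ or }(s=1\mbox{ and }d\rel\psi)\\[2pt]
e\rel\varphi\to\psi&\mbox{iff}&e\cdot d\rel\psi\mbox{ whenever }d\rel\varphi\\[2pt]
e\rel\forall x\in\alpha\,\varphi(x)&\mbox{iff}&e\cdot i\rel\varphi(\alpha[i])\mbox{ for all }i\in|\alpha|\\[2pt]
\pr{i,d}\rel\exists x\in\alpha\,\varphi(x)&\mbox{iff}&i\in|\alpha|\mbox{ and }d\rel\varphi(\alpha[i])\\[2pt]
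e\rel\forall x\,\varphi(x)&\mbox{iff}&e\cdot\alpha\rel\varphi(\alpha)\mbox{ for all }\alpha\in\VV\\[2pt]
\pr{a,d}\rel\exists x\,\varphi(x)&\mbox{iff}&a\in\VV\mbox{ and }d\rel\varphi(a).
\end{array}$$
A sentence is {\em realized} if some number realizes it.
\end{definition}

Splitting off the first challenge of a play shows that
\begin{equation}\label{ext}
e\rel\alpha=\beta\quad\mbox{iff}\quad e\rel\alpha\subseteq\beta\wedge\beta\subseteq\alpha.
\end{equation}

\begin{lemma}\label{bounded}
For each bounded formula $\varphi$, the relation $e\rel\varphi(\vec\alpha)$ is decidable, uniformly for $e\in\N$ and $\vec\alpha\in\VV$.
\end{lemma}

\prf Use induction on $\varphi$. Equations are covered by Lemma \ref{eq}. The other relevant clauses add only connectives, number quantifiers, applications $e\cdot n$ and tests $i\in|\alpha|$, so Lemma \ref{codes} applies. The program always tests $i\in|\alpha|$ before it uses $\alpha[i]$. \qed

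\begin{theorem}\label{sound}
From a proof of $\varphi(\vec v\,)$ in $\CZF+\RDC+\LPO$, with all free variables shown, one obtains primitive recursively an oracle program $f$ such that $\BI$ proves: for all $h,k$ as above and all $\vec\alpha\in\VV$,
$$\{f\}^h(\vec\alpha)\rel\varphi(\vec\alpha).$$
\end{theorem}

\prf Intuitionistic predicate logic is realized by the same terms as in Kleene's realizability for arithmetic (see \cite[\S3.2]{troelstra}), with $\num0$ as a default name. So it suffices to realize each axiom, computably in its parameters. Along the way we may use any consequence of the axioms already treated.

\ax{Equality and Extensionality}
By the recursion theorem choose $c$ with $c\cdot i=\pr{i,\pr{c,c}}$, and put $\rr=\pr{c,c}$. At a position $(\rr,\alpha,\alpha)$ every challenge is met and leads to a position of the same form. Hence
$$\rr\rel\alpha=\alpha,\qquad\pr{i,\rr}\rel\alpha[i]\in\alpha\quad(i\in|\alpha|).$$
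By (\ref{ext}), swapping components realizes symmetry, and the identity realizes Extensionality in the form $\alpha\subseteq\beta\wedge\beta\subseteq\alpha\to\alpha=\beta$. For transitivity, the recursion theorem gives computable $u,t$ with
\begin{align*}
u(\pr{j,d},g)&\simeq\pr{(g\cdot j)_0,\;t(d,(g\cdot j)_1)},\\
t(d,e)&\simeq\pr{\lambda i.u((d)_0\cdot i,(e)_0),\;\lambda i.u((e)_1\cdot i,(d)_1)}.
\end{align*}
We claim, by induction on the name $\beta$, that for all $\alpha$ and $\gamma$:
\begin{itemize}
\item[(a)] if $p\rel\alpha\in\beta$ and $g\rel\beta\subseteq\gamma$, then $u(p,g)\rel\alpha\in\gamma$;
\item[(b)] if $d\rel\alpha=\beta$ and $e\rel\beta=\gamma$, then $t(d,e)\rel\alpha=\gamma$.
\end{itemize}
Indeed, (a) for $\beta$ follows from (b) for the names $\beta[j]$, and (b) for $\beta$ follows from (a) for $\beta$ by (\ref{ext}). Claim (a) also gives substitution of equals on the right of $\in$. On the left, if $d\rel\alpha=\beta$ and $\pr{j,e}\rel\beta\in\gamma$, then $\pr{j,t(d,e)}\rel\alpha\in\gamma$.

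Substitution of equals in arbitrary formulae and the axioms (\ref{bq}) now follow by a simultaneous induction on formulae. The only step beyond pure logic is that substitution for $\varphi$ gives (\ref{bq}) for $\varphi$. For this, an index $i\in|\alpha|$ provides the name $\alpha[i]$ and a realizer of $\alpha[i]\in\alpha$. Conversely, a realizer $\pr{i,d}$ of $\beta\in\alpha$ provides an index $i$ and lets us pass between realizers of $\varphi(\beta)$ and of $\varphi(\alpha[i])$.

\ax{Bounded Separation}
For bounded $\varphi$, the set
$$A=\{\pr{i,e}\mid i\in|\alpha|\mbox{ and }e\rel\varphi(\alpha[i])\}$$
is uniformly decidable by Lemma \ref{bounded}. Let $\gamma=\sup_{\pr{i,e}\in A}\alpha[i]$. The map $\pr{i,e}\mapsto\pr{\pr{i,\rr},e}$ realizes $\forall x\in\gamma\,(x\in\alpha\wedge\varphi(x))$, and $\lambda i.\lambda e.\pr{\pr{i,e},\rr}$ realizes $\forall x\in\alpha\,(\varphi(x)\to x\in\gamma)$.

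\ax{Pairing and Union}
By Bounded Separation it suffices to find supersets. If $\gamma=\sup_{i<2}\alpha_i$, then $\pr{i,\rr}\rel\alpha_i\in\gamma$ for $i<2$. For Union let $A=\{\pr{i,j}\mid i\in|\alpha|,\ j\in|\alpha[i]|\}$ and $\gamma=\sup_{\pr{i,j}\in A}\alpha[i][j]$. Then $\lambda i.\lambda j.\pr{\pr{i,j},\rr}$ realizes $\forall x\in\alpha\;x\subseteq\gamma$.

\ax{Set Induction}
Let $e\rel\forall x\,(\forall y\in x\,\varphi(y)\to\varphi(x))$. The recursion theorem gives, uniformly in $e$, an index $g$ with $g\cdot\alpha\simeq(e\cdot\alpha)\cdot(\lambda i.\,g\cdot\alpha[i])$. By induction on names, $g\cdot\alpha\rel\varphi(\alpha)$ for all $\alpha$.

\ax{Strong Collection}
Let $\varphi'(a,b)$ abbreviate
$$\forall x\in a\,\exists y\in b\,\varphi(x,y)\;\wedge\;\forall y\in b\,\exists x\in a\,\varphi(x,y).$$
For a number $e$ put $e^*=\pr{g,g}$, where $g=\lambda i.\pr{i,(e\cdot i)_1}$. Directly from the clauses,
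\begin{equation}\label{match}
\mbox{if $|\beta|=|\alpha|$ and $(e\cdot i)_1\rel\varphi(\alpha[i],\beta[i])$ for all $i\in|\alpha|$, then $e^*\rel\varphi'(\alpha,\beta)$.}
\end{equation}
Given $e\rel\forall x\in\alpha\,\exists y\,\varphi(x,y)$, let $\beta=\sup_{i\in|\alpha|}(e\cdot i)_0$. Then $\pr{\beta,e^*}\rel\exists z\,\varphi'(\alpha,z)$, as required.

\ax{Subset Collection}
Given $\alpha$ and $\beta$, we need one name $\gamma$ for which
$$\forall x\in\alpha\,\exists y\in\beta\,\varphi(x,y)\;\to\;\exists z\in\gamma\,\varphi'(\alpha,z)$$
is realized uniformly in the parameters of $\varphi$. The set
$$A=\{e\mid e\cdot i\mbox{ is defined and }(e\cdot i)_0\in|\beta|\mbox{ for all }i\in|\alpha|\}$$
is uniformly decidable by Lemma \ref{codes}. Put $\gamma=\sup_{e\in A}\,\sup_{i\in|\alpha|}\beta[(e\cdot i)_0]$. If $e$ realizes the premise, then $e\in A$, and (\ref{match}) applies to $\alpha$ and $\gamma[e]$. So $\pr{e,e^*}$ realizes the conclusion.

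\ax{Infinity}
Express that $x$ is empty by $\forall z\in x\,\bot$, and that $y$ is the successor of $x$ by
$$x\in y\;\wedge\;x\subseteq y\;\wedge\;\forall z\in y\,(z\in x\vee z=x).$$
Every number realizes that $\num0$ is empty. Since $\pr{i,\rr}\rel\num i\in\num m$ for $i<m$, and $\rr\rel\num n=\num n$, we can compute from $n$ a realizer that $\num{n+1}$ is the successor of $\num n$. Hence it is realized that $\num\omega$ contains the empty set, is closed under successor, and has only the empty set and successors of its elements as elements. By Set Induction such a set is the least inductive set. Thus Infinity is realized, and we may use $\num\omega$ for $\omega$.

\smallskip
All of $\CZF$ is now realized. Since $\CZF$ proves $x\notin x$, and $\num n\in\num m$ is realized for $n<m$, we obtain that
\begin{equation}\label{inj}
\num n=\num m\mbox{ is realized only if }n=m.
\end{equation}

\ax{Relativized Dependent Choice}
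Suppose we are given realizers of $\varphi(\alpha_0)$ and of $\forall x\,[\varphi(x)\to\exists y\,(\varphi(y)\wedge\psi(x,y))]$. Iterating the latter, we compute from $n$ a name $\alpha_n$ and a realizer of $\varphi(\alpha_n)\wedge\psi(\alpha_n,\alpha_{n+1})$. As $\CZF$ proves that ordered pairs exist, we can also compute a name $\beta_n$ and a realizer of $\beta_n=(\num n,\alpha_n)$. Put $\gamma=\sup_{n\in\N}\beta_n$.

Then $(\num n,\alpha_n)\in\gamma$ is realized computably in $n$. Conversely, a realizer of $(\xi,\eta)\in\gamma$ yields a number $n$ and realizers of $\xi=\num n$ and $\eta=\alpha_n$, because $\CZF$ proves that an ordered pair determines its components. So it is realized that $\gamma$ is a relation with domain $\num\omega$. If realizers of $(\xi,\eta)\in\gamma$ and $(\xi,\eta')\in\gamma$ yield $n$ and $m$, then $n=m$ by (\ref{inj}), and we get a realizer of $\eta=\eta'$. Thus it is realized that $\gamma$ is a function, and $\gamma(\num n)=\alpha_n$ is realized computably in $n$. Substituting equals in $\varphi(\alpha_n)\wedge\psi(\alpha_n,\alpha_{n+1})$ gives the conclusion of $\RDC$.

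\ax{The limited principle of omniscience}
It suffices to realize the scheme
$$\forall x\in\num\omega\,(\varphi(x)\vee\psi(x))\;\to\;\forall x\in\num\omega\,\varphi(x)\;\vee\;\exists x\in\num\omega\,\psi(x).$$
Let $e$ realize the premise. Then $d=\lambda n.(e\cdot n)_0$ is an index of a total function with values in $\{0,1\}$. Ask the oracle for $h(2d+1)$. If the answer is $0$, return $\pr{0,\lambda n.(e\cdot n)_1}$. If it is $1$, search for an $n$ with $d\cdot n=1$ and return $\pr{1,\pr{n,(e\cdot n)_1}}$. Since $h$ is omniscient, the result realizes the conclusion. \qed

\begin{corollary}\label{arith}
Every sentence of first order arithmetic provable in $\CZF+\RDC+\LPO$ is provable in $\BI$, by a primitive recursive transformation of proofs.
\end{corollary}

\prf First, $\CZF+\LPO$ proves excluded middle for formulae of arithmetic, by induction on the formula. At a quantifier, Bounded Separation supplies the characteristic function to which $\LPO$ is applied. We may therefore confine ourselves to formulae $\theta$ built with $\bot,\wedge,\to,\exists$ from the atoms $x=y$, $x=0$, $x+1=y$, $x+y=z$ and $x\times y=z$. Let $\theta^{\omega}$ be the set-theoretic reading of $\theta$, with its quantifiers bounded by $\num\omega$. We show by induction on $\theta$ that $\BI$ proves, for all $n_1,\ldots,n_l$,
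$$\theta(n_1,\ldots,n_l)\quad\mbox{iff}\quad\theta^{\omega}(\num{n_1},\ldots,\num{n_l})\mbox{ is realized.}$$

True atoms are realized. For the first three kinds this was seen above. For sums and products it follows by induction on the second argument, since $\CZF$ proves the recursion equations. False atoms are not realized, by (\ref{inj}) and the provable uniqueness of values. The cases $\bot$, $\wedge$ and $\exists$ are immediate from the clauses. Finally, an implication is realized exactly when its premise is unrealized or its conclusion is realized, since in either case a constant function will do.

Now let $\theta$ be a sentence provable in $\CZF+\RDC+\LPO$. In $\BI$, choose $h$ and $k$ by Lemma \ref{oracle}. By Theorem \ref{sound}, $\theta^{\omega}$ is realized, and so $\theta$ holds. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}: }
Corollary \ref{arith} reduces $\CZF+\RDC+\LPO$ to $\BI$, and Theorem \ref{known} reduces $\BI$ to $\CZF$. Both reductions preserve $\Pi^0_2$ sentences. Conversely, $\CZF$ is a subtheory of $\CZF+\RDC+\LPO$. \qed

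\end{document}
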